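\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\be}{\mathbf e}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\bar\omega}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fd}{\mathfrak d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Boussinesq flows with prescribed kinetic energy]{On almost Lipschitz periodic solutions of the Boussinesq equations with prescribed kinetic energy}
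\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every positive smooth function is, on a short time interval, the kinetic energy of a periodic solution of the inviscid Boussinesq equations whose temperature is smooth and whose velocity is H\"older continuous with every exponent less than $1$. The temperature stays close to a given profile, and all changes of the energy are due to buoyancy. The H\"older range and the bound on the temperature are optimal, and above the exponent $1/3$ the restriction on the time interval is necessary. Profiles close to a positive quadratic polynomial are attained on the whole of $[0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inviscid Boussinesq system
\begin{equation}\label{B}
\begin{cases}
\partial_tv+\dv(v\otimes v)+\nabla p=\theta\,\be_d,\\
\dv v=0,\\
\partial_t\theta+\dv(v\theta)=0,
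\end{cases}
\qquad\text{in }\T^d\times[0,T],
\end{equation}
where $d\in\{2,3\}$, $\T^d=(\R/2\pi\mathbb Z)^d$, and $\be_d$ is the vertical unit vector. The unknowns are the velocity $v$, the pressure $p$ and the temperature $\theta$. By a \emph{weak solution} we mean a continuous triple $(v,p,\theta)$ satisfying \eqref{B} in the sense of distributions. Its kinetic energy is
\[
E(t)=\int_{\T^d}|v|^2(x,t)\,dx .
\]

For the Euler equations, $E$ is constant if $v$ is H\"older continuous with exponent above $1/3$, by Constantin, E and Titi \cite{CET}. Below this exponent $E$ can be any positive smooth function. De Lellis and Sz\'ekelyhidi \cite{DS} proved this for continuous solutions. After Isett's proof of Onsager's conjecture \cite{Is}, Buckmaster, De Lellis, Sz\'ekelyhidi and Vicol \cite{BDSV} proved it for all exponents below $1/3$. The planar analogues are due to Giri and Radu \cite{GR} and, with prescribed energy, to Du, Li and Ye \cite{DLY}.

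Tao and Zhang \cite[Theorem 1.1]{TZ} took up the question for \eqref{B} on $\T^3\times[0,1]$. Given a positive smooth $e(t)$ and a smooth $\theta_0(x_3)$, they constructed a continuous weak solution with $E=e$ and $\|\theta-\theta_0\|_0<4M(e)$, where $\|\cdot\|_0$ is the supremum norm. H\"older continuous solutions were then constructed in \cite{TZ2}, and all exponents below $1/3$ were reached by Miao, Nie and Ye \cite{MNY} for $d=3$ and by Koley \cite{Ko} for $d=2$. The theorem of Tao and Zhang itself now holds for all exponents below $1/3$: take a horizontal flow from \cite{DLY} and $\theta=\theta_0(x_3)$, with $\theta_0$ of mean zero. We know of no earlier result that prescribes the energy above $1/3$.

For \eqref{B}, however, the argument of \cite{CET} does not say that $E$ is constant above $1/3$. It says that
\begin{equation}\label{balance}
E'(t)=2\int_{\T^d}\theta v_d\,dx .
\end{equation}
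So one may try to produce the profile $e$ through the work of buoyancy, with no anomalous dissipation. We show that this is possible, and that the threshold is then $1$.

Call a weak solution \emph{regular} if
\[
\theta\in C^\infty(\T^d\times[0,T]),\qquad v\in W^{1,q}(\T^d\times(0,T))\quad\text{for every }q<\infty .
\]
In particular $v\in C^\alpha(\T^d\times[0,T])$ for every $\alpha<1$, and \eqref{balance} holds. For a positive profile $e$ put
\[
M_0(e):=\frac{|e'(0)|}{2\sqrt{(2\pi)^d\,e(0)}} .
\]

\begin{theorem}\label{t1}
Let $e:[0,1]\to(0,\infty)$ be smooth, let $\theta_0\in C(\T^d)$ depend only on $x_1$ and $x_d$, and let $M>M_0(e)$. Then there are $T\in(0,1]$ and a regular solution of \eqref{B} on $[0,T]$ such that
\[
\int_{\T^d}|v|^2(x,t)\,dx=e(t)\quad\text{for all }t\in[0,T],\qquad \|\theta-\theta_0\|_0<M .
\]
\end{theorem}

For an open set of profiles we can keep the whole time interval.

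\begin{theorem}\label{t2}
Let $e_*$ be a polynomial of degree at most two which is positive on $\R$. There is $\delta>0$ such that every $e\in C^\infty([0,1])$ with $\|e-e_*\|_{C^{102}}<\delta$ is the kinetic energy of a regular solution of \eqref{B} on $[0,1]$.
\end{theorem}

The next theorem shows that the regularity, the constant $M_0(e)$ and the restriction on time in Theorem \ref{t1} cannot be improved.

\begin{theorem}\label{t3}
\begin{enumerate}
\item[(i)] Let $\Omega\ge0$ satisfy $\sup_{0<r<1}r^{-\alpha}\Omega(r)<\infty$ for every $\alpha<1$. There is a positive smooth $e$ which is not, on any interval $[0,T]$, the kinetic energy of a weak solution satisfying, for some constant $A$,
\[
|v(x,t)-v(y,t)|+|\theta(x,t)-\theta(y,t)|\le A\,\Omega(|x-y|),\qquad 0<|x-y|<1 .
\]
\item[(ii)] Let $\theta_0=\theta_0(x_d)$ be continuous with mean zero. If a weak solution has $v\in L^\infty_tC^\alpha_x$ with $\alpha>1/3$ and $E=e>0$, then $\|\theta-\theta_0\|_0\ge M_0(e)$.
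\item[(iii)] Let $M>0$, $\lambda\in\N$ and $\theta_0=3M\sin(\lambda x_d)$. Let a weak solution on $[0,T]$ satisfy $\|\theta-\theta_0\|_0\le M$, $v\in L^\infty_tC^\alpha_x$ and $\theta\in L^\infty_tC^\beta_x$, where $\alpha,\beta\in(0,1]$, $\alpha>1/3$ and $\alpha+2\beta>1$. Then, with an absolute constant $C$,
\[
|E(t)-E(0)|\le CM/\lambda\qquad\text{for all }t\in[0,T].
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Consider solutions with $v,\theta\in C^\alpha$. On the fixed interval $[0,1]$, the statement of Tao and Zhang holds for $\alpha<1/3$. By (iii) it fails for $\alpha>1/3$, for every nonconstant $e$ and whatever the value of $M(e)$. If the interval may depend on $e$ and $\theta_0$, it holds for all $\alpha<1$ at once by Theorem \ref{t1}. By (i) it then fails for Lipschitz solutions, for log-Lipschitz solutions, and for any other fixed modulus stronger than all the H\"older ones.
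\end{remark}

\begin{remark}
Part (iii) uses the closeness of $\theta$ to $\theta_0$. If that requirement is dropped, we do not know whether every positive smooth $e$ is attained by a regular solution on all of $[0,1]$; Theorem \ref{t2} is a partial answer. We do not treat the heat sources that are also considered in \cite{TZ}.
\end{remark}

We close with the idea of the proof, which does not use convex integration. Into a region of constant temperature we put infinitely many tiny, nearly circular vortices. The $k$-th has vorticity $2k$, so its quadrupole moment rotates at frequency $k$. Its far field shakes the stratified fluid and contributes a term $\Re(\kappa_ka_k\ee^{ikt})$ to the right side of \eqref{balance}, where $a_k$ is set by the initial size and shape of the vortex. We choose the $a_k$ so that these terms form the Fourier series of the required power. As $e$ is smooth, the radii decay faster than any power of $k$, and the vorticity lies in every $L^q$.

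Several ingredients are classical. The rotation of an elliptical vortex and its response to strain go back to Kirchhoff and Kida \cite{Ki}. The control of a vortex by its moment of inertia is from \cite{WP,SV}. The comparison with point vortices follows Marchioro and Pulvirenti \cite{MP}. Repeated differentiation along trajectories is used in \cite{Ch,Ga,Is2,CVW}, and the energy bounds behind Theorem \ref{t3}(i) are of that kind. Concentrated vortices at infinitely many scales were recently used for a different purpose, nonuniqueness for the planar Euler equations \cite{Choi,HQSZ}.

\section{Proof of the main results and plan of the paper}\label{s2}

A solution on $\T^2$ gives a solution on $\T^3$ which is independent of the second horizontal variable, and the energy is multiplied by $2\pi$. So it suffices to prove Theorems \ref{t1} and \ref{t2} for $d=2$. We take $d=2$ everywhere except in Subsection \ref{s31} and Section \ref{s8}.

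We identify $x$ with $\zeta=x_1+ix_2$ and write $\partial_\zeta=\frac12(\partial_1-i\partial_2)$. We denote by $G$ the mean-zero Green function, $\Delta G=\delta_0-(2\pi)^{-d}$.

\begin{definition}
A pair $(v^0,\theta^0)$ of smooth mean-zero functions on $\T^2$ with $\dv v^0=0$ is \emph{admissible} if there is a point $y_*$ such that $\curl v^0$ and $\nabla\theta^0$ vanish near $y_*$ and $(\partial_\zeta^2\partial_1G*\theta^0)(y_*)\ne0$.
\end{definition}

Both existence theorems follow from the next proposition.

\begin{proposition}\label{main}
Let $(v^0,\theta^0)$ be admissible. There are $\tau_0,C>0$ with the following property. If $0<\tau<\tau_0$ and $\tilde e\in C^\infty([0,1])$ satisfies $\|\tilde e\|_{C^{102}}\le\tau^{24/5}$, then there is a regular solution on $\T^2\times[0,1]$, with $v$ and $\theta$ of mean zero, such that $E-\tilde e$ is a polynomial of degree at most two and
\[
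\theta(\cdot,0)=\tau^2\theta^0,\qquad \|\theta-\tau^2\theta^0\|_0\le C\tau^3,\qquad \|v(\cdot,0)-\tau v^0\|_{L^2}\le C\tau^{11/10}.
\]
\end{proposition}

The polynomial will be removed by a symmetry. Let $(v,p,\theta)$ be a solution with $\int v=0$, and let $z(t)=(c_1t,\;c_2t+\frac12ct^2)$. Then
\begin{equation}\label{fall}
v(x-z(t),t)+\dot z(t),\qquad p(x-z(t),t),\qquad \theta(x-z(t),t)+c
\end{equation}
is a solution with energy $E+4\pi^2\big(c_1^2+(c_2+ct)^2\big)$. In this way we can add to $E$ any quadratic polynomial $\sigma$ with
\begin{equation}\label{disc}
\sigma''>0,\qquad \sigma'(0)^2<2\sigma(0)\sigma'' .
\end{equation}
Here $8\pi^2c^2=\sigma''$, and the sign of $c$ is free.

To arrange \eqref{disc}, put $p[v,\theta]=\Delta^{-1}(\partial_2\theta-\dv\dv(v\otimes v))$ and
\[
E_0(v,\theta)=\int|v|^2,\qquad E_1(v,\theta)=2\int\theta v_2,\qquad E_2(v,\theta)=2\int\theta\,(\theta-\partial_2p[v,\theta]).
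\]
For a regular solution, $E^{(j)}(0)=E_j(v(0),\theta(0))$ for $j=0,1,2$. For fixed smooth $\theta$ these functionals are continuous in $v\in L^2$. Hence, by homogeneity, the solutions of Proposition \ref{main} satisfy
\begin{equation}\label{jets}
E^{(j)}(0)=\tau^{2+j}\big(E_j(v^0,\theta^0)+o(1)\big),\qquad j=0,1,2,
\end{equation}
as $\tau\to0$, uniformly in $\tilde e$.

\begin{lemma}\label{data}
Let $\vartheta\in C(\T^2)$ have mean zero, and let $\mathfrak a\in\R$. There are admissible pairs for which $\|\theta^0-\vartheta\|_0+|E_0|+|E_1|+|E_2-\mathfrak a|$ is arbitrarily small.
\end{lemma}

\begin{proof}
Approximate $\vartheta$ uniformly by a smooth mean-zero $\vartheta_1$ which is constant on each of two disjoint closed discs $B,B'$, with centres $y_*,y'$. Let $V\neq0$ be a smooth circular flow supported in the unit disc. It is a steady Euler flow, with a radial pressure $p_V\not\equiv0$ supported in the same disc. For small $r$ and a small fixed $\iota\neq0$ put
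\[
v^0=s\,V\Big(\frac{x-y'}r\Big),\qquad \vartheta_2=\vartheta_1+\iota\,(\partial_2p_V)\Big(\frac{x-y'}r\Big).
\]
Then
\[
E_2(v^0,\vartheta_2)=E_2(0,\vartheta_2)-2\iota s^2r\|\partial_2p_V\|_{L^2}^2,
\]
and $E_2(0,\vartheta_2)\to E_2(0,\vartheta_1)$ as $r\to0$. Choose the sign of $\iota$ and the value of $s^2r$ so that the right side tends to $\mathfrak a$. Since $\|v^0\|_{L^2}^2=O(s^2r^2)=O(r)$, both $E_0$ and $E_1$ tend to zero.

The function $\partial_\zeta^2\partial_1G$ is real analytic on $\T^2\setminus\{0\}$ and unbounded, so it is not constant on any open set. Hence there is a smooth mean-zero $\vartheta_3$, supported outside $B$, with $(\partial_\zeta^2\partial_1G*\vartheta_3)(y_*)\ne0$. Take for $\theta^0$ the sum of $\vartheta_2$ and a suitable small multiple of $\vartheta_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $c_0$ be the mean of $\theta_0$. As $M>M_0(e)$, there is $c_*$ with $|c_*|>M_0(e)$ and $|c_*-c_0|<M$. Take an admissible pair from Lemma \ref{data} with $\vartheta=\theta_0-c_0$ and $\mathfrak a=e''(0)-8\pi^2c_*^2$. The function
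\[
\tilde e(t)=\tau^2\big(e(\tau t)-e(0)-\tau te'(0)-\tfrac12\tau^2t^2e''(0)\big)
\]
is $O(\tau^5)$ in $C^{102}([0,1])$, so Proposition \ref{main} applies for small $\tau$. The rescaled triple $(\tau^{-1}v,\tau^{-2}p,\tau^{-2}\theta)(x,t/\tau)$ is a regular solution on $[0,\tau]$. Its energy is $e-\sigma$ for a polynomial $\sigma$ of degree at most two.

By \eqref{jets}, choosing first the pair and then $\tau$, we can make $(\sigma(0),\sigma'(0),\sigma'')$ as close as we like to $(e(0),e'(0),8\pi^2c_*^2)$. Then \eqref{disc} holds, because $|c_*|>M_0(e)$ means $e'(0)^2<16\pi^2e(0)c_*^2$. Apply \eqref{fall}, with $c$ close to $c_*$. The new solution has energy $e$ on $[0,\tau]$. Its temperature differs from $\theta_0$ by at most $|c-c_0|+\|\theta^0-\vartheta\|_0+o(1)$ as $\tau\to0$, and this can be made less than $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix an admissible pair with $E_2<0$. Put $\delta=\tau^5$ and apply Proposition \ref{main} to $\tilde e=e-e_*$. Then $\sigma=e-E$ is a polynomial of degree at most two, and
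\[
\sigma^{(j)}(0)=e_*^{(j)}(0)-\tau^{2+j}(E_j+o(1)),\qquad j=0,1,2 .
\]
If $e_*$ is not constant, it satisfies \eqref{disc}, and so does $\sigma$ for small $\tau$. If $e_*$ is constant, then $\sigma(0)\to e_*>0$, $\sigma'(0)=O(\tau^3)$ and $\sigma''\ge\frac12|E_2|\tau^4$, so \eqref{disc} again holds. Now apply \eqref{fall}.
\end{proof}

\subsection{Outline of the proof of the proposition}
Section \ref{s3} contains two tools. In Section \ref{s4} we construct smooth solutions containing $N$ vortices, which depend on parameters $a_1,\dots,a_N\in\C$. In Section \ref{s5} we write the power $\tau^{-2}\int\theta v_2$ as the sum of an affine function, a trigonometric polynomial linear in the $a_k$, and a remainder $R$. The main estimate, in Section \ref{s6}, shows that $R$ is negligible at every order of differentiability, uniformly in $N$. In Section \ref{s7} we choose the $a_k$ by Brouwer's theorem and let $N\to\infty$. Theorem \ref{t3} is proved in Section \ref{s8}.

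\section{Preliminaries}\label{s3}

\subsection{The operators $T_\cK$}\label{s31}
Let $\mu$ be a positive measure on $\T^d$ with support $\Sigma$, such that
\begin{equation}\label{growth}
\mu(\T^d)\le\Lambda,\qquad \mu\big(B(x,r)\setminus\{x\}\big)\le\Lambda r^d\quad\text{for }x\in\Sigma,\ r>0 .
\end{equation}
A \emph{kernel of order} $n\ge0$ is a function $\cK$, smooth on $\T^d\setminus\{0\}$, with $|\nabla^l\cK(z)|\le C_l|z|^{1-d-n-l}$ for all $l\geq0$. Thus $\nabla^{n+1}G$ has order $n$. For $x\in\Sigma$ define
\[
T_\cK[f_1,\dots,f_n](x)=\int_{y\ne x}\cK(x-y)\prod_{i=1}^n\big(f_i(x)-f_i(y)\big)\,d\mu(y).
\]

\begin{lemma}\label{holder}
If $0<(n+1)s<1$, then
\[
\|T_\cK[f_1,\dots,f_n]\|_{C^{1-(n+1)s}(\Sigma)}\le C(\cK,s)\,\Lambda\prod_{i=1}^n\|f_i\|_{C^{1-s}(\Sigma)} .
\]
\end{lemma}

\begin{proof}
Normalize the norms of the $f_i$ to $1$. The integrand is $O(|x-y|^{1-d-ns})$, which gives the supremum bound. Let $x,x'\in\Sigma$ and $r=|x-x'|\le1$. The region $|y-x|\le2r$ contributes $O(\Lambda r^{1-ns})$ to each of the two integrals. Outside this region the two integrands differ by
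\[
O\big(r|x-y|^{-d-ns}+r^{1-s}|x-y|^{-d-(n-1)s}\big)=O\big(r^{1-s}|x-y|^{-d-(n-1)s}\big).
\]
Summing over dyadic annuli gives $O(\Lambda r^{1-(n+1)s})$.
\end{proof}

Now let $\Pi$ be a finite, compactly supported measure on the space of continuous curves in $\T^d$. Assume that the curves $\gamma\in\supp\Pi$ are $C^1$ and solve $\dot\gamma=v(\gamma,t)$. Assume also that the laws $\mu_t$ of $\gamma(t)$, with supports $\Sigma_t$, satisfy \eqref{growth} with a common $\Lambda$. We write $Df=g$ if, along each of these curves, $f(\gamma(t),t)$ is $C^1$ with derivative $g(\gamma(t),t)$. At time $t$ the operator $T_\cK$ is formed with $\mu_t$.

\begin{lemma}\label{leibniz}
Suppose that $v$, $f_i$ and $Df_i$ are bounded in $C^\alpha(\Sigma_t)$, uniformly in $t$, for every $\alpha<1$. Then
\[
D\,T_\cK[f_1,\dots,f_n]=\sum_{l=1}^dT_{\partial_l\cK}[v_l,f_1,\dots,f_n]+\sum_{i=1}^nT_\cK[f_1,\dots,Df_i,\dots,f_n].
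\]
\end{lemma}

\begin{proof}
Write $T_\cK$ as an integral with respect to $\Pi$. If $\cK$ vanishes near the origin, the formula is differentiation under the integral sign. In general, cut $\cK$ off smoothly at distance $r$ from the origin. The truncated kernels have order $n$ uniformly in $r$. So the truncation changes $T_\cK[f_1,\dots,f_n]$ and the right side by $O(r^{1/2})$, uniformly in $x$ and $t$. Let $r\to0$.
\end{proof}

\subsection{A lemma on moments}
\begin{lemma}\label{moment}
Let $f:\C\to[0,1]$ be compactly supported with $\int f=\pi$. With all integrals taken with respect to area, put
\[
Z=\int f\zeta^2,\qquad J=\int f|\zeta|^2-\frac\pi2,\qquad \Phi=\iint f(\zeta)f(\zeta')\,\frac{\zeta-\zeta'}{\bar\zeta-\bar\zeta'} .
\]
Then $J\ge0$ and $|\Phi-\pi Z|\le CJ$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $\mathbb D$ be the unit disc and $f_1=f-1_{\mathbb D}$. As $\int f_1=0$, we have
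\[
J=\int f_1\,(|\zeta|^2-1)=\int|f_1|\,\big||\zeta|^2-1\big|\ge0 .
\]
Hence $\|f_1\|_{L^1}\le2\pi s+J/s$ for every $s>0$, and so $\|f_1\|_{L^1}^2\le8\pi J$.

The function $w(\zeta)=\int_{\mathbb D}(\zeta-\zeta')/(\bar\zeta-\bar\zeta')\,d\zeta'$ is globally Lipschitz. For $\zeta\in\mathbb D$, let $r_\pm(\phi)$ be the roots of $|\zeta+r\ee^{i\phi}|^2=1$. Then $r_+^2+r_-^2=4(\Re\bar\zeta\ee^{i\phi})^2+2(1-|\zeta|^2)$, and polar coordinates about $\zeta$ give
\[
w(\zeta)=\frac14\int_0^{2\pi}\ee^{2i\phi}(r_+^2+r_-^2)\,d\phi=\frac\pi2\zeta^2 .
\]
It follows that $|w-\frac\pi2\zeta^2|\le C\big||\zeta|^2-1\big|$ on all of $\C$, and that $\int_{\mathbb D}w=0$. Therefore
\[
\Phi=2\int f_1w+O(\|f_1\|_{L^1}^2)=\pi\int f_1\zeta^2+O(J)=\pi Z+O(J).\qedhere
\]
\end{proof}

\section{The construction of the solutions with $N$ vortices}\label{s4}

Let $H=\nabla^\perp G$ and $H_0(x)=x^\perp/(2\pi|x|^2)$. The kernel $H$ is odd, its components are harmonic away from $0$, and $H-H_0$ is smooth near $0$. For $0<|z|,|z'|\le1$,
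\begin{equation}\label{Hdiff}
|H(z)-H(z')|\le C\,\frac{|z-z'|}{|z|\,|z'|}.
\end{equation}
When $v$ and $\theta$ have mean zero, \eqref{B} is equivalent to
\[
\partial_t\omega+v\cdot\nabla\omega=\partial_1\theta,\qquad\partial_t\theta+v\cdot\nabla\theta=0,\qquad v=H*\omega .
\]

\subsection{The parameters}
Fix an admissible pair and put $\varphi^0=-\partial_1G*\theta^0$. Write $B_s=B(y_*,sr_0)$. We choose $r_0\le\frac1{10}$ so small that on $B_5$ we have $\curl v^0=0$, $\nabla\theta^0=0$ and $\inf|\partial_\zeta^2\varphi^0|>0$. Set
\[
y_k=y_*+(r_0/k,0),\qquad \kappa_k^0=\partial_\zeta^2\varphi^0(y_k),\qquad \tau=\eps^5,\qquad\eta=\eps^{13},
\]
where $\eps$ is small. For a sequence $a$ write $|a|_m=\sum_kk^m|a_k|$. Let $N\in\N$, and let $a$ belong to the compact convex set
\[
\mathcal A_N=\{a\in\C^N:\ |a|_{100}\le\eta\}.
\]
The indices of the vortices always lie in $\{1,\dots,N\}$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $(v^0,\theta^0)$ and on fixed exponents or orders of differentiation. They never depend on $\eps,N,a,k$, or on the parameters $h,K$ of Section \ref{s6}. The smallness required of $\eps$ depends only on $(v^0,\theta^0)$.

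Define
\[
A_k=|a_k|+2^{-k}\eta,\qquad\rho_k=\Big(\frac{A_k}{2\pi\eps}\Big)^{1/4},\qquad\Gamma_k=2\pi k\rho_k^2 .
\]
Then
\begin{equation}\label{sizes}
|A|_{100}\lesssim\eta,\qquad\rho_k\lesssim\eps^3k^{-25},\qquad\Gamma_k\lesssim\eps^6k^{-49}.
\end{equation}

\subsection{The initial data}
Independently of $a$, choose smooth radial functions $f_k^*:\C\to[0,1]$ supported in $\{|\zeta|\le2\}$, with $\int f_k^*=\pi$ and $\int f_k^*|\zeta|^2\le\frac\pi2+\eps^2k^{-2}$. Define the $k$-th vortex by
\[
\omega_k\Big(y_k+\rho_k\frac{\zeta+\nu_k\bar\zeta}{\sqrt{1-|\nu_k|^2}},\,0\Big)=2k\,f_k^*(\zeta),\qquad \nu_k=\frac{\eps a_k}{kA_k}.
\]
It has circulation $\Gamma_k$ and centre of mass $y_k$. Fix a smooth function $\varsigma$ with integral $1$, supported outside $B_5$, and put
\[
\bo(0)=\tau\curl v^0-\Big(\sum_k\Gamma_k\Big)\varsigma,\qquad\omega(0)=\bo(0)+\sum_k\omega_k(0),\qquad\theta(0)=\tau^2\theta^0 .
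\]
These data are smooth, have mean zero, and depend continuously on $a$ in every Sobolev norm.

Let $(v,\theta)$ be the corresponding smooth solution. Let $\omega_k(t)$ be $\omega_k(0)$ transported by $v$, and let $Y_k(t)$ be its centre of mass. Put
\[
\bo=\omega-\sum_k\omega_k,\qquad u=H*\bo,\qquad \cD_k=B\Big(Y_k,\frac{r_0}{16k^2}\Big).
\]
Fix a smooth cutoff $\xi$ which vanishes on $B_3$ and equals $1$ outside $B_4$. Define
\[
b=\xi\sum_kH*\omega_k,\qquad b_k=v-H_0*\omega_k\quad\text{on }\cD_k .
\]

\subsection{The basic bounds}
\begin{lemma}\label{basic}
The solution exists on $I=[-\pi,\pi]$, and the following hold there.
\begin{enumerate}
\item[(a)] $|v|\lesssim\eps^3$, and $\supp\omega_k\subset B(Y_k,Ck\rho_k)\subset\cD_k\subset B_2$. For $j\ne k$ we have $\operatorname{dist}(\cD_j,\cD_k)\gtrsim\min(j,k)^{-2}$.
\item[(b)] $\bo$ and $\nabla\theta$ vanish on $B_4$, and
\begin{equation}\label{receiver}
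\partial_t\bo+(u+b)\cdot\nabla\bo=\partial_1\theta,\qquad\partial_t\theta+(u+b)\cdot\nabla\theta=0 .
\end{equation}
For every $n$,
\[
\|\bo\|_{H^n}\lesssim\tau,\qquad\|\theta\|_{H^n}\lesssim\tau^2,\qquad\|b\|_{H^n}\lesssim\eps^6,\qquad\|\partial_tb\|_{H^n}\lesssim\eps^9 .
\]
\item[(c)] On $\cD_k$ the field $b_k$ has zero divergence and zero curl, $\|b_k\|_{C^3}\lesssim\eps^5$ and $\|\partial_tb_k\|_{C^1}\lesssim\eps^9$. Moreover $|\dot Y_k|\lesssim\eps^5$ and $|\ddot Y_k|\lesssim\eps^8$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by continuity in time. Suppose that, on a subinterval of $I$ containing $0$,
\begin{equation}\label{boot}
\|u\|_{L^\infty}\le\eps^3,\qquad\supp\omega_k\subset\cD_k,\qquad|Y_j-Y_k|\ge\tfrac12|y_j-y_k| .
\end{equation}
Since $|y_j-y_k|\ge\frac12r_0\min(j,k)^{-2}$, the discs are separated as claimed. We have
\[
\|H*\omega_k\|_{L^\infty}\lesssim(\|\omega_k\|_{L^1}\|\omega_k\|_{L^\infty})^{1/2}\lesssim k\rho_k .
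\]
Thus $|v|\lesssim\eps^3$, and each particle moves by $O(\eps^3)$. Hence $\cD_k\subset B_2$. Also $\bo$ and $\nabla\theta$, which initially vanish on $B_5$, vanish on $B_4$. This gives \eqref{receiver}.

The kernel $\xi(x)H(x-y)$ is smooth for $y\in B_2$. So the bounds on $b$ and $\partial_tb$ follow from $\sum\Gamma_k\lesssim\eps^6$ and $|v|\lesssim\eps^3$. Put $\mathcal N_n=\|\bo\|_{H^n}+\tau^{-1}\|\theta\|_{H^{n+1}}$. The usual commutator estimates for \eqref{receiver} give
\[
|\dot{\mathcal N}_n|\lesssim(\tau+\mathcal N_3)(\tau+\mathcal N_n),\qquad n\ge3 .
\]
As $\mathcal N_n(0)\lesssim\tau$, we get first $\mathcal N_3\lesssim\tau$ and then $\mathcal N_n\lesssim\tau$ for all $n$. In particular $u=O(\eps^5)$ and $\partial_tu=O(\eps^{10})$ in every spatial norm.

On $\cD_k$ the vorticity is $\omega_k$, so $b_k$ has zero divergence and curl there. Write
\[
b_k=u+(H-H_0)*\omega_k+\sum_{j\ne k}H*\omega_j .
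\]
On $\cD_k$, the $l$-th spatial derivatives of $H*\omega_j$ are $O(\Gamma_jj^{2l+2})$, and their time derivatives are $O(\eps^3\Gamma_jj^{2l+4})$. With \eqref{sizes} this gives the bounds on $b_k$. Since $H_0$ is odd,
\[
\Gamma_k\dot Y_k=\int b_k\,\omega_k,\qquad\Gamma_k\ddot Y_k=\int(\partial_tb_k+v\cdot\nabla b_k)\,\omega_k ,
\]
and (c) follows.

It remains to improve the last two conditions in \eqref{boot}. Let $R_k$ be the radius of $\supp\omega_k$ about $Y_k$. Then $R_k(0)\le3\rho_k$, and particles of $\omega_k$ move relative to $Y_k$ with speed $O(k\rho_k+\eps^5R_k)$. So $R_k\lesssim k\rho_k\lesssim\eps^3k^{-24}$. Next, for $x\in\supp\omega_j$ and $x'\in\supp\omega_k$ with $j\ne k$, \eqref{Hdiff} gives
\[
|v(x)-v(x')|\lesssim\Big(\tau+\sum_ll^4\Gamma_l\Big)|x-x'|+j\rho_j+k\rho_k\lesssim\eps^3|Y_j-Y_k| .
\]
Averaging, we get $|Y_j-Y_k|=(1+O(\eps^3))|y_j-y_k|$. So \eqref{boot} persists. Since $\omega$ and $\nabla\theta$ stay bounded, the Beale--Kato--Majda argument (see \cite{CN}) continues the smooth solution to all of $I$.
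\end{proof}

\section{The representations}\label{s5}

\subsection{The representation of the quadrupole moments}
Regarding $Y_k$ and $b_k$ as complex valued, put
\[
Q_k=\int(\zeta-Y_k)^2\,\omega_k,\qquad S_k=\partial_{\bar\zeta}b_k(Y_k).
\]
By Lemma \ref{basic}, $|S_k|\lesssim\eps^5$ and $|\dot S_k|\lesssim\eps^9$.

\begin{lemma}\label{quad}
On $I$ we have
\[
Q_k=(a_k+A_k\beta_k)\,\ee^{ikt}+i\eps^{-1}A_kS_k,\qquad\text{with }\ \|\beta_k\|_{C^1(I)}\lesssim\eps .
\]
\end{lemma}

\begin{proof}
We drop the index $k$. Let $f(\zeta,t)=\omega_k(Y+\rho\zeta,t)/(2k)$. Then $0\le f\le1$, $\int f=\pi$, $\int f\zeta=0$, and $|\zeta|\lesssim k$ on the support of $f$. Since $\partial_\zeta b_k=0$, the function $f$ is transported by the field
\[
\frac{ik}\pi\int\frac{f(\zeta')}{\bar\zeta-\bar\zeta'}\,d\zeta'+c(t)+S\bar\zeta+O(\eps^5\rho|\zeta|^2),
\]
where $c(t)$ does not depend on $\zeta$. Let $Z,J,\Phi$ be as in Lemma \ref{moment}. We differentiate $Z$ and $J$ and symmetrize the double integrals. The term $c(t)$ drops out because $\int f\zeta=0$, and the self-induced field does not change $J$. As $\eps^5\rho k^3\lesssim\eps^8k^{-2}$, we find
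\[
\dot Z=\frac{ik}\pi\Phi+2S\Big(\frac\pi2+J\Big)+O(\eps^8k^{-2}),\qquad\dot J=2\Re(S\bar Z)+O(\eps^8k^{-2}).
\]
Put $W=Z-i\pi S/k$. Then $\Re(S\bar Z)=\Re(S\bar W)$, and Lemma \ref{moment} gives
\begin{equation}\label{W}
\dot W=ikW+\mathcal E,\qquad|\mathcal E|\lesssim kJ+\eps^8/k .
\end{equation}
From the initial data,
\[
kZ(0)=\pi\eps\,\frac{a}{A}+O(\eps^3),\qquad k^2J(0)\lesssim\eps^2 .
\]
Let $m_1=\sup_Ik|W|$ and $m_2=\sup_Ik^2J$. By \eqref{W}, $m_1\lesssim\eps+m_2$. Next we integrate the equation for $J$, using
\[
ikS\bar W=-\frac d{dt}(S\bar W)+\dot S\bar W+S\bar{\mathcal E}.
\]
This gives $m_2\lesssim\eps^2+\eps^5(m_1+m_2)$. Hence $m_1\lesssim\eps$, $m_2\lesssim\eps^2$ and $|\mathcal E|\lesssim\eps^2/k$.

The function $\beta=\ee^{-ikt}kW/(\pi\eps)-a/A$ therefore satisfies $|\beta(0)|\lesssim\eps^2$ and $|\dot\beta|\lesssim\eps$. Finally, $Q=2k\rho^4Z=AkZ/(\pi\eps)$.
\end{proof}

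In particular $|Q_k|\lesssim A_k$. The third absolute moment of $\omega_k$ about $Y_k$ is $O(k^4\rho_k^5)=O(\eps A_k/k)$. So for every real harmonic function $\psi$ on $\cD_k$, Taylor's formula gives
\begin{equation}\label{taylor}
\begin{aligned}
\int\psi\,\omega_k&=\Gamma_k\psi(Y_k)+\Re\big(\partial_\zeta^2\psi(Y_k)\,Q_k\big)+O\Big(\frac{\eps A_k}k\|\psi\|_{C^3(\cD_k)}\Big)\\
&=\Gamma_k\psi(Y_k)+O\big(A_k\|\psi\|_{C^3(\cD_k)}\big).
\end{aligned}
\end{equation}

\subsection{The representation of the power}
Let $\varphi=-\partial_1G*\theta$, which is harmonic on $B_4$. Then
\begin{equation}\label{P}
P(t):=\int\theta v_2=\int\theta u_2+\sum_k\int\varphi\,\omega_k .
\end{equation}
Put $\kappa_k(t)=\tau^{-2}\partial_\zeta^2\varphi(Y_k(t),t)$. Then $\kappa_k(0)=\kappa_k^0$ and $|\dot\kappa_k|\lesssim\eps^5$. By Lemma \ref{quad},
\begin{equation}\label{kQ}
\kappa_kQ_k=\kappa_k^0a_k\ee^{ikt}+A_k\big(\tilde\beta_k\ee^{ikt}+\tilde\gamma_k\big),\qquad\|\tilde\beta_k\|_{C^1(I)}+\|\tilde\gamma_k\|_{C^1(I)}\lesssim\eps .
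\end{equation}
Let $P_0=\int\theta u_2+\sum_k\Gamma_k\varphi(Y_k)$, and let $L$ be the first-order Taylor polynomial of $\tau^{-2}P_0$ at $t=0$. Define $F$ and $R$ by
\begin{equation}\label{R}
F=\Re\sum_k\kappa_k^0a_k\ee^{ikt},\qquad\tau^{-2}P=L+F+R .
\end{equation}

\begin{lemma}\label{Rsmall}
On $I$ we have $|L|+|\dot L|\lesssim1$ and $|R|\lesssim\eps\eta$.
\end{lemma}

\begin{proof}
By \eqref{receiver} and Lemma \ref{basic}, in every spatial norm,
\[
(u,\partial_tu,\partial_t^2u)=O(\eps^5,\eps^{10},\eps^{14}),\qquad(\theta,\partial_t\theta,\partial_t^2\theta)=O(\eps^{10},\eps^{15},\eps^{19}).
\]
The function $\varphi$ obeys the same bounds as $\theta$. Together with the bounds on $\Gamma_k$, $\dot Y_k$ and $\ddot Y_k$, this gives the claim on $L$ and also $|\ddot P_0|\lesssim\eps^{24}=\tau^2\eps\eta$. So $\tau^{-2}P_0-L=O(\eps\eta)$. By \eqref{taylor} and \eqref{kQ},
\[
\tau^{-2}(P-P_0)-F=O\Big(\eps\sum_kA_k\Big)=O(\eps\eta).\qedhere
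\]
\end{proof}

\section{Estimates on $R$}\label{s6}

Fix $\chi\in C_c^\infty((-1,2))$ with $\chi=1$ on $[0,1]$. We regard products of $\chi$ with functions on $I$ as $2\pi$-periodic. For a real periodic function $f$ put $|f|_m=\sum_{l\ge1}l^m|\hat f(l)|$. The aim of this section is the following estimate.

\begin{proposition}\label{Rest}
We have $|\chi R|_{100}\lesssim\eps^{1/804}\eta$. Moreover, for every real $m\ge100$,
\[
|\chi R|_m\le C_*\eps|A|_m+C_m\big(1+|A|_{m-1/8}\big),
\]
where $C_*$ does not depend on $m$.
\end{proposition}

The difficulty is to show that a vortex produces almost no frequencies far above its own. For this we compare the solution, over a short time, with one in which all the fast vortices have been collapsed to points.

\subsection{The truncated system}
Fix $n\in\N$ and $\delta\in(0,1)$. For $0<h\le1$ put
\[
K=h^{\delta-1},\qquad\cT=\sum_{k>K}A_k ,
\]
and let $I_h=[t_0,t_0+h]\subset I$. On $I_h$ consider unknowns $\bo^\flat$, $\theta^\flat$ and
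\[
\mu^\flat=\sum_{k\le K}\omega_k^\flat+\sum_{k>K}\Gamma_k\delta_{Y_k^\flat}.
\]
The pair $(\bo^\flat,\theta^\flat)$ solves \eqref{receiver} with $u^\flat=H*\bo^\flat$ and $b^\flat=\xi\,H*\mu^\flat$. The measure $\mu^\flat$ is transported by
\[
v^\flat(x)=u^\flat(x)+\int_{y\ne x}H(x-y)\,d\mu^\flat(y).
\]
At time $t_0$, the quantities $\bo^\flat,\theta^\flat,\omega_k^\flat,Y_k^\flat$ equal $\bo,\theta,\omega_k,Y_k$.

As long as the point vortices are separated from one another and from the rest of the vorticity, their singular kernels can be cut off, and this is a smooth system with the usual local theory. The proof of Lemma \ref{basic} applies to it: over $I_h$, particles move by a further $O(\eps^3)$, and the distances between the centres change by a further factor $1+O(\eps^3)$. So the solution exists on $I_h$, and it satisfies the separation and the Sobolev bounds of Lemma \ref{basic}(a),(b). Put
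\[
\varphi^\flat=-\partial_1G*\theta^\flat,\qquad P^\flat=\int\theta^\flat u_2^\flat+\int\varphi^\flat\,d\mu^\flat .
\]

\begin{lemma}[Time derivatives]\label{slow}
For every $j\ge0$ we have $|\partial_t^jP^\flat|+\|\partial_t^j\theta^\flat\|_{H^4}\lesssim\tau^2K^j$ on $I_h$.
\end{lemma}

\begin{proof}
The measure $\mu^\flat$ satisfies \eqref{growth} with $\Lambda\lesssim K$. Indeed, its absolutely continuous part has density at most $2K$. If $x\in\supp\mu^\flat$, then $|x-Y_l^\flat|\gtrsim l^{-2}$ for each atom $Y_l^\flat\ne x$. So the atoms in $B(x,r)\setminus\{x\}$ have total mass $O(r^2\sum_ll^4\Gamma_l)$. We use Subsection \ref{s31}, with $\Pi$ the law of the trajectories of $\mu^\flat$. On $\Sigma_t$ we have $v^\flat=u^\flat+T_H[\ ]$, where $H$ is a kernel of order $0$.

We show by induction on $j$ that, for all $\alpha<1$ and $s\in\N$,
\begin{equation}\label{ind}
\|D^iv^\flat\|_{C^\alpha(\Sigma_t)}\lesssim K^{i+1}\ \ (0\le i<j),\qquad
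\|\partial_t^i(\bo^\flat,\tau^{-2}\theta^\flat)\|_{H^s}\lesssim K^i\ \ (0\le i\le j).
\end{equation}
For $j=0$ this is known. Assume it for $j$. Differentiating
\[
b^\flat(x,t)=\int\xi(x)H(x-\gamma(t))\,d\Pi(\gamma)
\]
gives $\|\partial_t^ib^\flat\|_{H^s}\lesssim K^i$ for $i\le j$. Differentiating \eqref{receiver} $j$ times then gives the second bound for $i=j+1$.

By the chain rule, $\|D^ju^\flat\|_{C^\alpha(\Sigma_t)}\lesssim K^j$. By Lemma \ref{leibniz}, $D^jT_H[\ ]$ is a finite sum of terms
\[
T_{\nabla^lH}[D^{i_1}v^\flat,\dots,D^{i_l}v^\flat],\qquad(i_1+1)+\dots+(i_l+1)=j .
\]
By Lemma \ref{holder}, each of them is $O(K^{j+1})$ in $C^\alpha(\Sigma_t)$. This completes the induction. The lemma follows from \eqref{ind} and the chain rule.
\end{proof}

Let $X$ and $X^\flat$ be the flows of $v$ and $v^\flat$ starting at time $t_0$. Define
\[
d_k=\int|X-X^\flat|\,\omega_k(\cdot,t_0)\quad(k\le K),\qquad d_k=\Gamma_k|Y_k-Y_k^\flat|\quad(k>K),
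\]
\[
\fd=\sum_kd_k+\|\bo-\bo^\flat\|_{H^3}+\tau^{-1}\|\theta-\theta^\flat\|_{H^4}.
\]

\begin{lemma}[Comparison]\label{compare}
On $I_h$ we have $\fd\lesssim h\cT+h^n$.
\end{lemma}

\begin{proof}
First replace $\omega_j$ by $\Gamma_j\delta_{Y_j}$, for every $j>K$, in the equations of the true solution. Since $H$ is harmonic, \eqref{taylor} bounds the errors:
\begin{itemize}
\item $b$ changes by $O(\cT)$ in $H^4$;
\item the velocity induced on $\cD_k$ by the other vortices changes by $O(k^8\cT)$;
\item for $k>K$, the average in $\Gamma_k\dot Y_k=\int\big(u+\sum_{j\ne k}H*\omega_j\big)\omega_k$ may be replaced by the value at $Y_k$, at a cost $O(A_k)$ in $\Gamma_k\dot Y_k$.
\end{itemize}
As $\sum k^8\Gamma_k\lesssim1$, these errors contribute $O(\cT)$ to $\dot\fd$.

We now estimate the differences of the remaining terms. We have $\|u+b-u^\flat-b^\flat\|_{H^4}\lesssim\fd+\cT$. So the $H^3\times H^4$ energy estimate for the difference of the two systems \eqref{receiver} contributes $O(\fd+\cT)$. The fields $u,u^\flat$ contribute $O(d_k+\Gamma_k\fd)$ to $\dot d_k$. By \eqref{Hdiff}, the action of a vortex $j\ne k$ contributes
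\[
O\big(\min(j,k)^4(\Gamma_jd_k+\Gamma_kd_j)\big),
\]
and the sum of these terms over $j,k$ is $O(\fd)$.

There remains the action on itself of a vortex with $k\le K$. With $z=X(y)-X(y')$ and $z^\flat=X^\flat(y)-X^\flat(y')$, it contributes at most
\[
\iint|H(z)-H(z^\flat)|\,\omega_k(y,t_0)\,\omega_k(y',t_0)\,dy\,dy' .
\]
Let $0<r\le1$. Where $\min(|z|,|z^\flat|)<r$, we bound the difference by $C/\min(|z|,|z^\flat|)$. Elsewhere we bound it by $C|z-z^\flat|(|z|^{-2}+|z^\flat|^{-2})$. Both flows preserve area on the vortex, and $\omega_k\le2K$. So the integral is
\[
O\big(K\Gamma_kr+K(1+|\log r|)\,d_k\big).
\]
Taking $r=h^n$, we obtain
\[
\dot\fd\lesssim K(1+|\log h|)\,\fd+\cT+Kh^n,\qquad\fd(t_0)=0 .
\]
Since $Kh(1+|\log h|)=h^\delta(1+|\log h|)\lesssim1$, Gronwall's inequality finishes the proof.
\end{proof}

Apply \eqref{taylor} to the terms with $k>K$ in \eqref{P}. The remaining expression differs from $P^\flat$ by $O(\tau^2\fd)$. Since $h\le1/K$, we conclude that on $I_h$
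\begin{equation}\label{Plocal}
\tau^{-2}P=\tau^{-2}P^\flat+\Re\sum_{k>K}\kappa_kQ_k+O(\cT/K+h^n).
\end{equation}

\subsection{The oscillation part}
Let $\psi$ be a Schwartz function on $\R$ with $0\le\hat\psi\le1$, $\hat\psi(0)=1$ and $\supp\hat\psi\subset[-1,1]$. Put
\[
\beta_k^\circ=(\chi\tilde\beta_k)*\big(k\psi(k\,\cdot)\big),\qquad R_1=\Re\sum_kA_k\beta_k^\circ\ee^{ikt},\qquad R_2=\chi R-R_1 .
\]
By \eqref{kQ}, $|\beta_k^\circ-\chi\tilde\beta_k|\lesssim\eps/k$. The Fourier coefficients $c_l$ of $\beta_k^\circ$ vanish for $|l|>k$ and satisfy $\sum(1+l^2)|c_l|^2\lesssim\eps^2$. Hence $\sum|c_l|\lesssim\eps$ and $\sum|l||c_l|\lesssim\eps k^{1/2}$. For $|l|\le k$ we have $(k+l)^m\le k^m+C_mk^{m-1}|l|$. Therefore
\begin{equation}\label{R1}
|R_1|_m\le C_*\eps|A|_m+C_m\eps|A|_{m-1/2},
\end{equation}
with $C_*$ independent of $m$. With Lemma \ref{Rsmall} we also get
\begin{equation}\label{R2sup}
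\|R_2\|_{L^\infty}\lesssim\eps\eta .
\end{equation}

\subsection{The error part}
\begin{lemma}\label{R2}
For $m\ge100$, $n\in\N$ and $\lambda\ge1$,
\[
\lambda^m\sum_{\lambda\le l<2\lambda}|\hat R_2(l)|\lesssim\lambda^{-1/4}|A|_{m-1/8}+\lambda^{m+1/2-n}.
\]
\end{lemma}

\begin{proof}
Take $h=1/\lambda$, $\delta=1/(8m+8)$ and $j=\lceil n/\delta\rceil$. Denote by $F^{\le}$ and $R_1^{\le}$ the parts of the sums $F$ and $R_1$ with $k\le K$. They are trigonometric polynomials of degree at most $2K$ and of size $O(1)$.

Let $I_h\subset I$. Combine \eqref{Plocal} with \eqref{kQ} and \eqref{R}, and use
\[
|\beta_k^\circ-\chi\tilde\beta_k|+|\tilde\gamma_k-\tilde\gamma_k(t_0)|\lesssim1/K\qquad\text{on }I_h,\text{ for }k>K .
\]
The terms oscillating at the frequencies $k>K$ cancel, and we obtain
\[
R_2=\chi\Big(\tau^{-2}P^\flat-L-F^{\le}+\Re\sum_{k>K}A_k\tilde\gamma_k(t_0)\Big)-R_1^{\le}+O(\cT/K+h^n).
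\]
Any other interval of length $h$ is either a $2\pi$-translate of such an interval or is disjoint from the support of the periodized $\chi$. In the second case $R_2=-R_1^{\le}+O(\cT/K)$.

By Lemma \ref{slow}, the explicit terms have $j$-th derivative $O(K^j)$. Since $(Kh)^j\le h^n$, on every interval of length $h$ the function $R_2$ is within $O(\cT/K+h^n)$ of a polynomial of degree less than $j$. So the $j$-th difference of $R_2$ with step $h/j$ is $O(\cT/K+h^n)$ everywhere. Its Fourier multiplier $(\ee^{ilh/j}-1)^j$ is bounded below in modulus for $\lambda\le l<2\lambda$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\sum_{\lambda\le l<2\lambda}|\hat R_2(l)|\lesssim\lambda^{1/2}\big(\cT/K+\lambda^{-n}\big).
\]
Finally $\cT/K\le K^{-m-7/8}|A|_{m-1/8}$, $K=\lambda^{1-\delta}$, and
\[
m+\tfrac12-(1-\delta)(m+\tfrac78)\le-\tfrac14 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Rest}]
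Sum Lemma \ref{R2} over dyadic $\lambda$, with $n>m+1$, and add \eqref{R1}. This gives the second assertion.

Now let $m=100$. By \eqref{R1} and \eqref{sizes}, $|R_1|_{100}\lesssim\eps\eta$. Put $\lambda_0=\eps^{-1/201}$. By \eqref{R2sup} and Parseval's identity, the dyadic blocks with $\lambda\le\lambda_0$ contribute $O(\lambda_0^{201/2}\eps\eta)=O(\eps^{1/2}\eta)$ to $|R_2|_{100}$. By Lemma \ref{R2}, the other blocks contribute
\[
O\big(\lambda_0^{-1/4}\eta+\lambda_0^{201/2-n}\big).
\]
For a large fixed $n$ this is $O(\eps^{1/804}\eta)$.
\end{proof}

\section{Proof of Proposition \ref{main}}\label{s7}

Extend $\tilde e$ smoothly to $I$ with a comparable $C^{102}$ norm, and put $g=\tilde e'/(2\tau^2)$. Then $|\chi g|_m<\infty$ for all $m$, and
\[
|\chi g|_{100}\lesssim\|g\|_{C^{101}}\lesssim\tau^{14/5}=\eps\eta .
\]

\emph{Step 1: the choice of $a$.} Define $\Psi:\mathcal A_N\to\C^N$ by
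\[
\Psi(a)_k=\frac2{\kappa_k^0}\,\big(\chi g-\chi R\big)^{\wedge}(k),
\]
where $R$ is computed from the solution with parameter $a$. This map is continuous, since smooth solutions depend continuously on their data. The numbers $|\kappa_k^0|$ are bounded below. So Proposition \ref{Rest} gives $|\Psi(a)|_{100}\lesssim\eps^{1/804}\eta$, and $\Psi$ maps $\mathcal A_N$ into itself for small $\eps$. By Brouwer's theorem it has a fixed point $a$. We add a superscript $N$ to the associated quantities when needed.

\emph{Step 2: decay of $a$.} At the fixed point, for all $m\ge100$,
\[
|A|_m\le C\big(|\chi g|_m+|\chi R|_m\big)+\eta\sum_{k\geq1}2^{-k}k^m,
\]
with $C$ independent of $m$. The left side is finite because $N$ is finite. Fix $\eps$ so small that $CC_*\eps\le\frac12$. Then Proposition \ref{Rest} gives
\[
|A|_m\le C_m'\big(1+|A|_{m-1/8}\big),
\]
where $C_m'$ may depend on $g$ but not on $N$. Starting from \eqref{sizes} and raising $m$ in steps of $\frac18$, we obtain
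\begin{equation}\label{decay}
\sup_N|A^N|_m<\infty\qquad\text{for every }m .
\end{equation}
From now on $\eps$ and $g$ are fixed, and constants may depend on them.

\emph{Step 3: the limit.} By \eqref{decay}, for every $q<\infty$,
\[
\|\omega^N(t)\|_{L^q}^q\lesssim1+\sum_k(2k)^q\rho_k^2\lesssim1 .
\]
So $\nabla v^N$ is bounded in $L^\infty_tL^q_x$. By the momentum equation and the $L^q$ boundedness of the Leray projection, so is $\partial_tv^N$. By Lemma \ref{basic}, $\theta^N$ and $\partial_t\theta^N$ are bounded in $L^\infty_tH^n_x$ for all $n$. Along a subsequence, $(v^N,\theta^N)$ therefore converges in $C^\alpha(\T^2\times I)$ for all $\alpha<1$. The pressures $p[v^N,\theta^N]$ converge uniformly, by Schauder estimates. The limit is a weak solution with $v\in W^{1,q}$ for all $q<\infty$, and $v,\theta$ have mean zero.

To see that $\theta$ is smooth in time, use Lemmas \ref{slow} and \ref{compare} with $\delta=\frac12$. By \eqref{decay}, $\cT\lesssim h^n$. So on each $I_h$ the function $\theta^N$ is uniformly within $O(h^n)$ of a polynomial in $t$ of degree less than $2n$. Its time differences of order $2n$ with step $h$ are thus $O(h^n)$, and this passes to the limit. By the finite-difference characterization of H\"older spaces, $\partial_t^{n-1}\theta$ is bounded on $\T^2\times[-2,2]$, for every $n$. All purely spatial derivatives are bounded too, so $\theta$ is smooth on $\T^2\times[0,1]$.

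\emph{Step 4: the energy.} The fixed point equation says that the Fourier coefficients of $F^N+\chi R^N-\chi g$ vanish for $1\le|l|\le N$. The remaining nonzero modes come from $\chi R^N-\chi g$, and their absolute values sum to $O(N^{-100})$. On $[0,1]$ we have
\[
F^N+\chi R^N-\chi g=\tau^{-2}P^N-L^N-g .
\]
So $\tau^{-2}P^N-g$ is within $O(N^{-100})$ of an affine function on $[0,1]$. In the limit, $\tau^{-2}P-g$ is affine. By \eqref{balance}, $E'-\tilde e'=2(P-\tau^2g)$, so $E-\tilde e$ is a polynomial of degree at most two.

\emph{Step 5: the remaining bounds.} Here the constants again depend only on $(v^0,\theta^0)$. We have $\theta(0)=\tau^2\theta^0$ and $|\partial_t\theta|\lesssim\tau^3$. Since $H\in L^{12/7}$, Young's inequality and \eqref{sizes} give
\[
\|v^N(0)-\tau v^0\|_{L^2}\lesssim\sum_k\big(\Gamma_k+\|\omega_k\|_{L^{12/11}}\big)\lesssim\sum_kk\rho_k^{11/6}\lesssim\eps^{11/2}=\tau^{11/10}.
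\]
This bound passes to the limit, and the proposition is proved.\qed

\section{Proof of Theorem \ref{t3}}\label{s8}

In this section $d\in\{2,3\}$, and a subscript $\ell$ denotes spatial mollification at scale $\ell$, with kernel $\phi_\ell$.

\subsection{Proof of (i)}
Consider a solution as in the statement. Increasing $A$, we may assume that $A\ge1+\|v\|_0+\|\theta\|_0$. Then $v$ and $\theta$ are bounded in $L^\infty_tC^\alpha_x$ by $C(\alpha,\Omega)A$, for every $\alpha<1$.

The flows of the fields $v_\ell$ preserve Lebesgue measure, and their trajectories are uniformly Lipschitz. A weak limit of their laws is a measure $\Pi$ on integral curves of $v$ whose marginals are Lebesgue measure. So Subsection \ref{s31} applies.

We have $\Delta p=\partial_d\theta-\dv\dv(v\otimes v)$. Using $\dv v=0$, we get
\begin{equation}\label{pressure}
\partial_lp=-T_{\partial_l\partial_dG}[\theta]-\sum_{i,j}T_{\partial_l\partial_i\partial_jG}[v_i,v_j].
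\end{equation}
Indeed, with $G_\ell$ in place of $G$ and $p_\ell$ in place of $p$, this follows by expanding the differences. The identity then passes to the limit by dominated convergence. In particular $\nabla p$ is continuous.

Let $f$ be $\theta$ or a component of $v$, so that $\partial_tf+\dv(vf)=g$ with $g$ continuous. Then
\[
(\partial_t+v\cdot\nabla)f_\ell(x)=g_\ell(x)+\int\nabla\phi_\ell(x-y)\cdot(v(x)-v(y))\,(f(y)-f(x))\,dy ,
\]
and the last term is $O(\ell^{2\alpha-1})$. Integrating along a trajectory and letting $\ell\to0$, we get $Df=g$. Thus
\[
D\theta=0,\qquad Dv=\theta\,\be_d-\nabla p .
\]
By \eqref{pressure}, Lemmas \ref{holder} and \ref{leibniz}, and induction on $j$, all the derivatives $D^jv$ exist and
\[
\|D^jv\|_{L^\infty_tC^\alpha_x}\le C(j,\alpha,\Omega)A^{j+1}\qquad\text{for every }\alpha<1 .
\]
Since $E(t)=\int|v(\gamma(t),t)|^2\,d\Pi(\gamma)$, it follows that $E$ is smooth and
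\[
|E^{(j)}(0)|\le C_jA^{j+2},
\]
where $C_j>0$ depends only on $j$ and $\Omega$. By Borel's lemma there is a positive smooth function $e$ on $[0,1]$ with $e^{(j)}(0)=j^jC_j$ for all $j\ge1$. If $E=e$ near $0$, then $j^j\le A^{j+2}$ for all $j$, which is impossible.\qed

\subsection{Proof of (ii)}
For $\alpha>1/3$, the commutator estimate of \cite{CET} gives \eqref{balance}. The field $\theta_0(x_d)\be_d$ is a gradient, as $\theta_0$ has mean zero. So
\begin{equation}\label{balance2}
E'=2\int(\theta-\theta_0)\,v_d .
\end{equation}
Hence $|e'(0)|\le2(2\pi)^{d/2}\|\theta-\theta_0\|_0\sqrt{e(0)}$.\qed

\subsection{Proof of (iii)}
We write the right side of \eqref{balance2} as the derivative of a small potential energy. Let $\chi_\pm$ be smooth $2\pi$-periodic functions with integral $1$ over a period, supported in $\{\pm\sin y>2/3\}$. Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Define $\psi(s,y)$ by $\psi(s,0)=0$ and
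\[
\partial_y\psi=s-3M\sin y-2\pi s\,\Big(\vartheta(s/M)\chi_-(y)+\big(1-\vartheta(s/M)\big)\chi_+(y)\Big).
\]
The right side has mean zero in $y$, so $\psi$ is smooth and periodic in $y$. Also $|\psi|\le CM$ for $|s|\le4M$. On the set $|s-3M\sin y|\le M$ the last term vanishes, because there $\chi_\pm(y)\ne0$ forces $\pm s>M$. Hence
\[
\partial_y\psi(\theta,\lambda x_d)=\theta-\theta_0 .
\]

Now
\[
\partial_t\theta_\ell+v_\ell\cdot\nabla\theta_\ell=\dv\big(v_\ell\theta_\ell-(v\theta)_\ell\big),
\]
where $v_\ell\theta_\ell-(v\theta)_\ell=O(\ell^{\alpha+\beta})$ and $\nabla\theta_\ell=O(\ell^{\beta-1})$. Multiply by $\lambda^{-1}\partial_s\psi(\theta_\ell,\lambda x_d)$ and integrate by parts. This gives
\[
\frac d{dt}\int\lambda^{-1}\psi(\theta_\ell,\lambda x_d)\,dx=\int\partial_y\psi(\theta_\ell,\lambda x_d)\,(v_d)_\ell\,dx+O(\ell^{\alpha+2\beta-1}).
\]
Let $\ell\to0$ and use \eqref{balance2}. We find that
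\[
E(t)-\frac2\lambda\int\psi(\theta,\lambda x_d)\,dx
\]
is constant in time. Since $|\theta|\le4M$, we conclude that $|E(t)-E(0)|\le CM/\lambda$.\qed

\end{document}
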